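\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Och}{\Omega^{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pf}{\noindent{\it Proof:} }

\begin{document}

\title[Integral lifting of modular forms]{Integral lifting of modular forms to the chiral de Rham complex on the upper half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai proved that modular forms of even weight lift, over $\C$, to invariant sections of the chiral de Rham complex on the upper half plane. The known lifting formulas have denominators at all large primes. We prove the lifting theorem with integral coefficients and find its exact obstruction. For $\Gamma_0(N)$ and $\Gamma_1(N)$ over $\Z$, and for any congruence subgroup once the width of the cusp $\infty$ is inverted, an integral form of weight $2n$ has integral liftings with all leading terms if and only if it is congruent modulo $12$ to a form of weight $2n+2$. We compute the optimal denominator for $\Gamma_0(N)$ and $\Gamma_1(N)$. For an arbitrary congruence subgroup, with no prime inverted, we show that the denominator $12$ suffices over the algebraic integers, and that none is needed if there are no elliptic elements.
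\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every smooth variety or complex manifold a sheaf of vertex algebras $\Och$, the chiral de Rham complex. It is graded by conformal weight and fermionic charge, and in conformal weight zero it reduces to the de Rham complex. Its global sections have been computed for projective spaces \cite{MS}, compact Ricci-flat K\"ahler manifolds \cite{S,LS} and compact curves \cite{SX}.

This paper concerns the upper half plane $\HH$. Let $F$ be the free abelian group on the monomials in the even variables $a_{-j},b_{-j}$ and the odd variables $\psi_{-j},\phi_{1-j}$, $j\ge1$, so that $\Och(\HH)=F\otimes\OO(\HH)$. The \emph{part} of a monomial is the number of its factors $b,\phi$ minus the number of its factors $a,\psi$. Let $F_n(k,l)$ be spanned by the monomials of part $n$, conformal weight $k$ and charge $l$.

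For a congruence subgroup $\Gamma\subset SL(2,\Z)$, let $\Och(\HH,\Gamma)$ be the vertex algebra of $\Gamma$-invariant sections holomorphic at the cusps. Let $W_n(k,l)\subset\Och(\HH,\Gamma)$ consist of the sections of weight $k$ and charge $l$ involving only monomials of part at least $n$. The main theorem of Dai \cite[Theorems 1.1 and 3.5]{D} says that taking leading terms gives an exact sequence
\begin{equation}\label{1.1}
0\longrightarrow W_{n+1}(k,l)\longrightarrow W_n(k,l)\overset{\alpha_n}{\longrightarrow}F_n(k,l)\otimes M_{2n}(\Gamma)\longrightarrow0 ,
\end{equation}
and it splits $\alpha_n$ by a formula of Cohen--Kuznetsov type. Dai and Song \cite{DS} found a second formula, built from powers of $E_2$, which also allows poles at the cusps. A similar splitting for vertex algebra bundles on the modular curve is given in \cite{BCFMN}. These results are all over $\C$.

Both sides of \eqref{1.1} have natural integral structures. Let $h$ be the width of the cusp $\infty$ and let $q=e^{2\pi i\tau/h}$. For a subring $R\subset\C$, let $M_{2n}(\Gamma,R)$ consist of the forms with expansion in $R[[q]]$. Call a section \emph{$R$-integral} if, written in the coordinate $q$, it belongs to the vertex algebra $F\otimes R((q))$. We normalize $\alpha_n$ by the coordinate $\log q$ instead of $\tau$, which only multiplies it by a constant. Restricting to integral sections gives a left exact sequence
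\begin{equation}\label{1.2}
0\longrightarrow W_{n+1}(k,l)_R\longrightarrow W_n(k,l)_R\overset{\alpha_n}{\longrightarrow}F_n(k,l)\otimes M_{2n}(\Gamma,R).
\end{equation}
A preimage of $w\otimes f$ is an \emph{$R$-integral lifting of $f$ with leading monomial $w$}. Already for $f=E_4$, every prime $p\geq5$ occurs in the denominators of the liftings of \cite{D} and \cite{DS} (Section \ref{s3.1}). We show that these denominators can be avoided, and that a single congruence governs all conformal weights.

\begin{theorem}\label{thmA}
Let $\Gamma$ be a congruence subgroup, let $K$ be a number field such that every $M_{2n}(\Gamma)$ has a basis with coefficients in $K$, and put $R=\OO_K[1/h]$. For $n\ge0$ and $f\in M_{2n}(\Gamma,R)$ the following are equivalent.
\begin{enumerate}
\item $f$ has an $R$-integral lifting with every leading monomial of part $n$.
\item $f$ has an $R$-integral lifting with leading monomial $\psi_{-1}b_{-2}b_{-1}^n$.
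\item $f\equiv g\pmod{12R[[q]]}$ for some $g\in M_{2n+2}(\Gamma,R)$.
\end{enumerate}
Consequently the common annihilator of the cokernels of the maps $\alpha_n$ in \eqref{1.2}, for all $n,k,l$, is
\[
\mathfrak e(\Gamma,R)=\{e\in R\mid e\equiv g \ (\mathrm{mod}\ 12)\text{ for some }g\in M_2(\Gamma,R)\}\supset 12R .
\]
\end{theorem}

\noindent\emph{Remark.} One can take $K=\Q(\zeta_N)$ for any group of level $N$, so \eqref{1.1} follows by extension of scalars. For $\Gamma_0(N)$ and $\Gamma_1(N)$ one can take $R=\Z$. The liftings are combinations of the formulas \eqref{3.2} and \eqref{4.2}. The theorem also holds with poles at the cusps, as in \cite{DS}; see the end of Section \ref{s4}.

For the classical groups the answer is as follows.

\begin{theorem}\label{thmB}
Let $R=\Z$.
\begin{enumerate}
\item For $\Gamma_1(N)$ with $N\ge2$, every $\alpha_n$ in \eqref{1.2} is surjective.
\item For $\Gamma_0(N)$ with $N\geq 2$, we have $\mathfrak e=2^a3^b\Z$ with $a,b\in\{0,1\}$. Here $a=1$ if and only if all primes dividing $N$ are $1$ modulo $4$, and $b=1$ if and only if they are all $1$ modulo $3$.
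\item For $SL(2,\Z)$ and $n\geq0$, the maps $\alpha_n$ are surjective for all $k,l$ if and only if $6\nmid n$. The form $\sum_{j=0}^mc_jE_4^{3(m-j)}\Delta^j$, $c_j\in\Z$, has an integral lifting with every leading monomial of part $6m$ if and only if $12\mid c_m$.
\end{enumerate}
\end{theorem}

The primes dividing $h$ need a different method, which works over the ring $\overline\Z$ of all algebraic integers.

\begin{theorem}\label{thmC}
Let $\Gamma$ be any congruence subgroup and let $R=\overline\Z$. The cokernel of every $\alpha_n$ in \eqref{1.2} is killed by $12$, and it is zero if $\Gamma$ has no elliptic elements. If $\gcd(h,6)=1$, the conclusions of Theorem \ref{thmA} hold over $\overline\Z$.
\end{theorem}

The example of $SL(2,\Z)$ shows that $12$ is optimal. Two points are left open. We do not compute the individual cokernels when they are nonzero. Over $\overline\Z$ we have only the bound $12$, and no exact criterion, when $\Gamma$ has elliptic elements and $\gcd(h,6)>1$.

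Our liftings come from evaluating sections in a family of formal coordinates, a standard device of formal geometry \cite[Chapter 6]{FBZ}. The main task is to find families that are both invariant and integral. The weight two form modulo $12$ with expansion $1$ is classical \cite{De}, \cite[II.5]{Ma}, and the related problem of lifting the Hasse invariant at small primes is discussed in \cite[Appendix B]{Me}.

In Section \ref{s2} we recall the coordinate changes of $\Och$ and some facts on modular forms. In Section \ref{s3} we attach a lifting to every invariant family of coordinates and derive the congruence. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{s4} and \ref{s5}. In Section \ref{s6} we prove Theorem \ref{thmC} using stable reduction.

\section{Recollections}\label{s2}

\subsection{Chiral De Rham Complex}

We follow \cite{MSV} and \cite[Section 2]{D}. A holomorphic or formal coordinate $x$ on a curve determines fields $a,b,\phi,\psi$ with $[a_i,b_j]=[\phi_i,\psi_j]=\delta_{i,-j}$. Every section is uniquely a finite sum $\sum_w w^xf_w$, where $w^x$ is the monomial $w$ in the creation operators of $x$ and $f_w$ is a function. The mode $a_0$ acts as $\partial_x$, and
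\begin{equation}\label{2.1}
Y(f,z)=\sum_{j\ge0}\frac{\partial_x^jf}{j!}\Big(\sum_{i\ne0}b_iz^{-i}\Big)^j .
\end{equation}
Thus $F\otimes\mathcal A$ is closed under all vertex operations whenever $\mathcal A$ is a ring of functions stable under the operators $\partial_x^j/j!$. An example is $R((x))$. For another coordinate $y$, put $y_j=\partial_x^jy/j!$. Then
\begin{equation}\label{2.2}
b^y=y,\qquad \phi^y=\phi^x_0\,y_1,\qquad\psi^y=\psi^x_{-1}\,y_1^{-1},\qquad a^y=a^x_{-1}\,y_1^{-1}+\phi_0^x\psi_{-1}^x\,\partial_x(y_1^{-1}).
\end{equation}
In particular $w^{\lambda x+c}=\lambda^nw^x$ if $\lambda,c$ are constants and $w$ has part $n$.

\begin{lemma}\label{change}
If $w$ has part $n$, then
\[
w^yf=w^x\,y_1^nf+\sum_{\tilde w}\tilde w^x\,D_{\tilde w,w}f .
\]
Here $\tilde w$ runs over the finitely many monomials of larger part with the weight and charge of $w$, and the $D_{\tilde w,w}$ are universal elements of $\Z[y_1^{\pm1},y_2,y_3,\dots][\partial_x]$.
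\end{lemma}

\pf The ring $\Z[y_1^{\pm1},y_2,\dots]$ is stable under all $\partial_x^j/j!$. By \eqref{2.1} and \eqref{2.2}, each creation operator of $y$ is a locally finite sum of products of modes of $x$ with coefficients in this ring. Functions and $a_0$ preserve the part. The modes $\psi_i$ and the remaining $a_i$ lower it by one, while the $\phi_i$ and the $b_i$ with $i\neq0$ raise it by one. So the terms of lowest part in $a^y_{-j},\psi^y_{-j},b^y_{-j},\phi^y_{1-j}$ are $y_1^{-1}a_{-j}$, $y_1^{-1}\psi_{-j}$, $y_1b_{-j}$, $y_1\phi_{1-j}$. Multiplying these operators gives the lemma.\qed

\medskip
The right action of $SL(2,\mathbb R)$ on $\Och(\HH)$ is the pullback $\pi(\gamma)(w^xf)=w^{x\circ\gamma}(f\circ\gamma)$. Put
\[
s=2\pi i\tau,\qquad\theta=d/ds,\qquad q_m=e^{s/m},\qquad q=q_h .
\]
An invariant section $v$ is holomorphic at the cusps if, for all $\gamma\in SL(2,\Z)$, the coefficients of $\pi(\gamma)v$ in the coordinate $s$ are power series in some $q_m$. Since $-1$ acts trivially, we assume $-1\in\Gamma$.

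\subsection{Modular Forms}\label{s2.2}

We use the following standard facts; see \cite[Chapter 1]{Katz}, \cite[VII]{DR} and \cite[Theorem 3.52]{Sh}.

If a modular form for a congruence subgroup, possibly with poles at the cusps, has algebraic Fourier coefficients, then these lie in a number field and have bounded denominators.

Let $M\ge3$, and let $S\subset\C$ be a ring containing $1/M$ and $\zeta_M$. The curve $X(M)$ has a smooth projective model over $S$ with geometrically connected fibres and an action of $SL(2,\Z/M)$. Its cusps are disjoint sections, whose sum we denote by $C$. The Hodge bundle satisfies $\omega^2\cong\Omega^1(C)$ equivariantly, and $\operatorname{div}\Delta=MC$. The $q$-expansion principle says that $H^0(X(M),\omega^k)=M_k(\Gamma(M),S)$, and that a section over a quotient of $S$ is determined by its expansion at $\infty$.

Finally, write $\wp[z]=(2\pi i)^{-2}\wp(z;\Z+\Z\tau)$ and $\xi=e^{2\pi iz}$. For $|\operatorname{Im}z|<\operatorname{Im}\tau$,
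\begin{equation}\label{2.3}
\wp[z]=\frac1{12}+\frac{\xi}{(1-\xi)^2}+\sum_{m\ge1}\sum_{d\mid m}d\,(\xi^d+\xi^{-d}-2)\,q_1^m .
\end{equation}

\section{Invariant Global Sections}\label{s3}

\subsection{Integral Sections}\label{s3.1}

Call a section \emph{$(R,m)$-integral} if it lies in $\sum_ww^{q_m}R((q_m))$. For $m=h$ this is the notion of the introduction. If $d$ is a positive integer invertible in $R$, then Lemma \ref{change}, applied in both directions to $q_m=q_{md}^d$, gives
\begin{equation}\label{3.1}
\sum_ww^{q_m}R((q_{md}))=\sum_ww^{q_{md}}R((q_{md})).
\end{equation}

The monomials $w^s$ are usually not integral. On sections free of $a$, the operator $b^s_{-p}$ is the coefficient of $z^p$ in $\log(1+q_1^{-1}\sum_{j>0}b^{q_1}_{-j}z^j)$, which contains $\pm(b^{q_1}_{-1}/q_1)^p/p$. Take $f=E_4$ and $w=b_{-p}b_{-1}$ with $p\ge5$ prime. In the lifting of \cite{D} the terms other than $w^sf$ have no constant Fourier coefficient, and in the lifting of \cite[Theorem 1.2]{DS} they are $p$-integral. Hence neither lifting is $p$-integral.

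\subsection{Frames}

A \emph{frame} $t$ assigns to each $\tau\in\HH$ a formal coordinate at $\tau$ of the form
\[
t_\tau=\epsilon+\sum_{j\ge2}c_j(\tau)\epsilon^j,\qquad \epsilon=2\pi i(\tau'-\tau),\quad c_j\in\OO(\HH),
\]
where $\tau'$ is the running point. A matrix $\gamma$ with lower row $(c,d)$ acts on frames by $(t|\gamma)_\tau=(c\tau+d)^2\,t_{\gamma\tau}\circ\gamma$. We call $t$ \emph{$(R,m)$-integral} if
\[
t/m\in R[[q_m,x]],\qquad x=e^{\epsilon/m}-1=q_m(\tau')/q_m(\tau)-1 .
\]
If $d$ is invertible in $R$, a frame of period $m$ in $\tau$ is $(R,m)$-integral if and only if it is $(R,md)$-integral, because $(1+x)^{1/d}\in\Z[1/d][[x]]$.

Given $v\in\Och(\HH)$, write its formal germ at $\tau$ as $\sum_w w^{t_\tau}f_w$ with $f_w\in\C[[t_\tau]]$, and put
\[
\ev_t(v)(\tau)=\sum_ww\otimes f_w(0).
\]
Apply Lemma \ref{change} with $x=t_\tau$ and $y=s$, and use the chain rule. If we identify $w^sf$ with $w\otimes f$, we find $\ev_t=1+N_t$, where $N_t$ is a matrix over $\Z[c_2,c_3,\dots][\theta]$ that preserves weight and charge and strictly raises the part. So $\ev_t$ is invertible. We define
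\begin{equation}\label{3.2}
L_t(w,f)=\ev_t^{-1}(w\otimes f)=\sum_{j\ge0}(-N_t)^j(w^sf).
\end{equation}
The sum is finite and has leading term $w^sf$.

\begin{prop}\label{frames}
Let $w$ have part $n$.
\begin{enumerate}
\item $\pi(\gamma)L_t(w,f)=L_{t|\gamma}(w,f|_{2n}\gamma)$.
\item If $t$ is $(R,m)$-integral, then the operator $f\mapsto m^{-n}L_t(w,f)$, written in the coordinate $q_m$, has its components in $R((q_m))[\partial/\partial q_m]$.
\item Suppose that $t$ is $\Gamma$-invariant and $(R,h)$-integral, and that the coefficients of $t|\gamma$ are holomorphic at $\infty$ for all $\gamma\in SL(2,\Z)$. Then for $f\in M_{2n}(\Gamma,R)$, the section $h^{-n}L_t(w,f)$ is an $R$-integral lifting of $f$ with leading monomial $w$.
\end{enumerate}
\end{prop}

\pf If the germ of $v$ at $\gamma\tau$ is $\sum w^{t_{\gamma\tau}}f_w$, then the germ of $\pi(\gamma)v$ at $\tau$ is $\sum w^{t_{\gamma\tau}\circ\gamma}(f_w\circ\gamma)$. Rescaling the coordinate by the constant $(c\tau+d)^2$ gives $\ev_{t|\gamma}(\pi(\gamma)v)=\ev_t(v)|\gamma$, where the components of part $n$ have weight $2n$. This proves (1).

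For (2), put $\hat t_\tau=q_m(\tau)t_\tau/m$. This is a series in $q_m(\tau')-q_m(\tau)$ with linear coefficient $1$ and all coefficients in $R((q_m))$. Repeating the construction with $q_m$ in place of $s$ gives $\ev_{\hat t}=1+\hat N$, with $\hat N$ a locally nilpotent matrix over $R((q_m))[\partial/\partial q_m]$. By rescaling, $m^{-n}L_t(w,f)=(1+\hat N)^{-1}(w^{q_m}q_m^{-n}f)$.

In (3), invariance follows from (1), holomorphy from (1) and \eqref{3.2}, and integrality from (2). The leading term is $h^{-n}w^sf=w^{\log q}f$.\qed

\medskip
The transformation law of $E_2$ shows that the frame $t^E$ defined by $1/t^E=1/\epsilon-E_2/12$ is $SL(2,\Z)$-invariant. This is the counterpart of the use of $E_2$ in \cite{DS}. The frame $t^E$ is integral over $\Q$, which suffices for the next two lemmas.

\begin{lemma}\label{bounded}
If $v\in\Och(\HH,\Gamma)$ is $\overline\Q$-integral, then a positive integer multiple of $v$ is $\overline\Z$-integral.
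\end{lemma}

\pf The components of $\ev_{t^E}(v)$ are modular forms with algebraic coefficients. By \eqref{3.2} and Lemma \ref{change}, the coefficients of $v$ in the coordinate $q$ are polynomials over $\Q$ in $q^{\pm1}$, $E_2$, these forms, and their derivatives. All of these have bounded denominators.\qed

\subsection{The First Obstruction}

\begin{lemma}\label{test}
Let $R\subset\C$ be any subring. A form $f\in M_{2n}(\Gamma,R)$ has an $R$-integral lifting with leading monomial $w=\psi_{-1}b_{-2}b_{-1}^n$ if and only if $(h-6)f$ is congruent modulo $12$ to an element of $M_{2n+2}(\Gamma,R)$.
\end{lemma}

\pf The only monomial of weight $n+3$, charge $-1$ and part greater than $n$ is $\tilde w=\psi_{-1}b_{-1}^{n+2}$. By \eqref{2.1} and \eqref{2.2},
\[
w^yf=w^xy_1^nf+\tilde w^xy_1^{n-1}y_2f,\qquad \tilde w^yf=\tilde w^xy_1^{n+1}f .
\]
Using the frame $t^E$, we see that the complex liftings of $f$ are
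\[
w^{\log q}f+\tilde w^{\log q}\Big(\frac{hE_2}{12}f+g_0\Big)=w^qq^{-n}f+\tilde w^qq^{-n-1}\Big(\frac{hE_2-6}{12}f+g_0\Big),
\]
with $g_0\in M_{2n+2}(\Gamma)$. Since $E_2\equiv1\pmod{24}$, the lemma follows.\qed

\medskip
If $h$ is invertible in $R/12R$, then so is $h-6$, because $6$ is nilpotent there. Thus conditions (2) and (3) of Theorem \ref{thmA} are equivalent.

\section{Lifting of Modular Forms}\label{s4}

In this section $r$ is $2$ or $3$. Put $J=\{\infty,0,\dots,r-1\}$. The matrices $\gamma_\infty=1$ and $\gamma_j=\left(\begin{smallmatrix}0&-1\\1&j\end{smallmatrix}\right)$, $0\le j<r$, represent $\Gamma_0(r)\backslash SL(2,\Z)$.

\subsection{Levels Two and Three}

The Hauptmodul
\[
H=\big(\eta(r\tau)/\eta(\tau)\big)^{24/(r-1)}\in q_1+q_1^2\Z[[q_1]]
\]
identifies $\Gamma_0(r)\backslash\HH$ with $\C^\times$. Let $\kappa=64$ for $r=2$ and $\kappa=27$ for $r=3$. Then $H(-1/\tau)=\kappa^{-2}H(\tau/r)^{-1}$, and the unique elliptic point, which has order $r$, lies at $H=-1/\kappa$. Hence
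\begin{equation}\label{4.1}
(1+\kappa u/r)^r=1+\kappa H,\qquad u(i\infty)=0,
\end{equation}
defines a holomorphic function $u$ on $\HH$ whose derivative vanishes nowhere. Define the frame
\[
t^{(r)}_\tau=\frac{u(\tau')-u(\tau)}{\theta u(\tau)} .
\]

\begin{lemma}\label{eta}
The frame $t^{(r)}$ is $\Gamma_0(r)$-invariant and $(\Z,1)$-integral. The frame $t^{(r)}|\gamma_0$ is $(\Z[1/r],r)$-integral.
\end{lemma}

\pf The frame $t^{(r)}|\gamma$ is given by the same formula with $u\circ\gamma$ in place of $u$. The formula is unchanged by affine transformations of $u$, and $\Gamma_0(r)$ acts on $u$ by such transformations because of \eqref{4.1}. This proves invariance.

Let $U=\sum_i U_iq_m^i\in R((q_m))$ have lowest term $q_m$ or $q_m^{-1}$. The frame of $U$, divided by $m$, is
\[
\frac{\sum_iU_iq_m^i((1+x)^i-1)}{\sum_i iU_iq_m^i}\in R[[q_m,x]].
\]
Equation \eqref{4.1} reads $H=u+16u^2$ or $H=u+9u^2+27u^3$, so $u\in q_1+q_1^2\Z[[q_1]]$. Also $1+\kappa u(-1/\tau)/r$ is an $r$-th root of $1+\kappa^{-1}H(\tau/r)^{-1}$. It is therefore a constant multiple of an element of $q_{r^2}^{-1}(1+q_r\Z[1/r][[q_r]])$. So $t^{(r)}|\gamma_0$ is $(\Z[1/r],r^2)$-integral, and it has period $r$.\qed

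\subsection{The Lifting Formula}

For other groups we interpolate between the frames $t_j=t^{(r)}|\gamma_j$. Let $\wp_\infty=\wp[1/r]\in M_2(\Gamma_0(r))$ and $\wp_j=\wp_\infty|\gamma_j=\wp[(\tau+j)/r]$, and put
\[
\delta_j=\prod_{j'\in J,\ j'\ne j}(\wp_j-\wp_{j'}).
\]
The $\delta_j$ have no zeros on $\HH$. By \eqref{2.3}, $\wp_j-\frac1{12}\in\Z[1/r,\zeta_r][[q_r]]$, with rational coefficients for $j=\infty,0$. The series $\delta_\infty$ and $\delta_0$ have coefficients in $\Z[1/r]$. The first begins with $1/16$ or $-1/27$, and the second begins with $q_r^{r-1}$. So both are units in $\Z[1/r]((q_r))$.

A \emph{modular polynomial of degree $d$ over $f\in M_{2n}(\Gamma)$} is
\[
P(T)=fT^d+f_1T^{d-1}+\dots+f_d,\qquad f_i\in M_{2n+2i}(\Gamma).
\]
We call it $R$-integral if $P(T+\frac1{12})\in R[[q]][T]$. Condition (3) of Theorem \ref{thmA} says that $fT-g/12$ is $R$-integral.

\begin{prop}\label{formula}
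Suppose that $rh$ is invertible in $R$, and let $P$ be an $R$-integral modular polynomial of degree $r$ over $f$. For every monomial $w$ of part $n$,
\begin{equation}\label{4.2}
L(w,P)=h^{-n}\sum_{j\in J}L_{t_j}\Big(w,\frac{P(\wp_j)}{\delta_j}\Big)
\end{equation}
is an $R$-integral lifting of $f$ with leading monomial $w$.
\end{prop}

\pf Lagrange interpolation gives $\sum_jP(\wp_j)/\delta_j=f$, so the leading term is correct. Each $\gamma\in SL(2,\Z)$ permutes the triples $(t_j,\wp_j,\delta_j)$. By Proposition \ref{frames}(1),
\begin{equation}\label{4.3}
\pi(\gamma)L(w,P)=L(w,P|\gamma),
\end{equation}
where $\gamma$ acts on the coefficients of $P$. In particular $L(w,P)$ is $\Gamma$-invariant.

Write $P(T+\frac1{12})=\sum_a P_aT^a$. Then $L(w,P)=h^{-n}\sum_a\Lambda_a(P_a)$, where
\[
\Lambda_a(\varphi)=\sum_{j\in J}L_{t_j}\big(w,(\wp_j-\tfrac1{12})^a\delta_j^{-1}\varphi\big).
\]
The summands with $j\ne\infty$ are the translates under $\tau\mapsto\tau+j$ of one differential operator of period $r$. Adding them multiplies the integral powers of $q_1$ in its coefficients by $r$ and removes all other powers.

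In the coordinate $s$, the coefficients of each summand involve only powers of $q_1$ with exponent at least $-(r-1)/r>-1$. Hence the coefficients of $\Lambda_a$ are holomorphic at $\infty$. With \eqref{4.3}, this proves holomorphy at all cusps.

In the coordinate $q_1$, the summands for $j=\infty,0$ have components in $\Z[1/r]((q_r))[\theta]$, by Lemma \ref{eta}, Proposition \ref{frames}(2) and the change of coordinate in \eqref{3.1}. Hence $\Lambda_a$ has components in $\Z[1/r]((q_1))[\theta]$. These operators preserve $R((q))$, so $L(w,P)$ is $R$-integral by \eqref{3.1}.\qed

\subsection{The Primes Two and Three}

Let $\Gamma,K,R$ be as in Theorem \ref{thmA}. Let $p\in\{2,3\}$ with $p\nmid h$, and put $r=5-p$ and $R_{(p)}=R\otimes\Z_{(p)}$. We construct the polynomials required by Proposition \ref{formula}.

\begin{lemma}\label{raise}
If $n\not\equiv1\pmod p$ and $f$ satisfies condition (3) of Theorem \ref{thmA}, then there is an $R_{(p)}$-integral modular polynomial of degree $r$ over $f$.
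\end{lemma}

\pf Replace a modular polynomial $P$ by $P(T+E_2/12)$. This has the same leading coefficient, and its coefficients are integral exactly when $P$ is integral. On substituting $T=-1/(4\pi\operatorname{Im}\tau)$, the polynomials so obtained are precisely the almost holomorphic modular forms \cite[\S5.3]{Z}. They form a graded ring, stable under the raising operator, which in weight $k$ is
\[
\partial(cT^i)=(\theta c)T^i+(k-i)cT^{i+1}.
\]
By hypothesis there is an integral form $\Phi=fT+c$ of weight $k=2n+2$. The leading term of $\partial\Phi$ is $(2n+1)fT^2$. This settles the case $p=3$.

Let $p=2$, so that $n$ is even. We have
\[
\partial^2(cT^i)=(\theta^2c)T^i+2(k-i+1)(\theta c)T^{i+1}+(k-i)(k-i+1)cT^{i+2}.
\]
Since $\theta^2\equiv\theta\pmod 2$ on $R_{(2)}[[q]]$, it follows that $\partial^2\Phi\equiv\theta\Phi$ and $\partial\Phi\equiv\theta\Phi+fT^2$ modulo $2$. The forms
\[
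B_2=12T+E_2,\qquad B_6=\tfrac16\partial^2B_2=4T^3+E_2T^2+(\theta E_2)T+\tfrac16\theta^2E_2
\]
have weights $2$ and $6$, and they are congruent to $1$ and $T^2$ modulo $2$. Therefore $\frac12(\partial^2\Phi-B_2\,\partial\Phi-B_6f)$ is integral. Its leading term is $((2n+1)(n-5)-2)fT^3$, an odd multiple of $fT^3$.\qed

\begin{lemma}\label{trace}
Suppose that $n\equiv1\pmod p$ and that the level of $\Gamma$ is prime to $p$. Then there is an $R_{(p)}$-integral modular polynomial of degree $r$ over every $f\in M_{2n}(\Gamma,R)$.
\end{lemma}

\pf Choose $M$ prime to $p$ and divisible by $r^2$ with $\Gamma(M)\subset\Gamma$. Let $S$ be the integral closure of $\Z_{(p)}$ in $K(\zeta_M)$, and let $X$ be the model of $X(M)$ over $S$. Let $Q$ be a Sylow $p$-subgroup of $G=\Gamma/\pm\Gamma(M)$. We claim that
\begin{equation}\label{4.4}
f=\sum_{\sigma\in Q}f'|\sigma\qquad\text{for some }f'\in M_{2n}(\Gamma(M),S).
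\end{equation}

The form $\Delta^{1/r}$ has weight $2p$ and level $r$, and it transforms by a character of order $r$. So it is fixed by $Q$. Division by its $(n-1)/p$-th power identifies $M_{2n}(\Gamma(M),S)$ with $H^0(X,\Omega^1(mC))$ as a $Q$-module, where $m=1+M(n-1)/6\geq1$.

The stabilizers of the cusps have order dividing $M$, so $Q$ acts freely on the cusps of every fibre. The quotient $Y=X/Q$ is smooth over $S$ \cite[Notes on Chapters 8 and 10]{KM}. The map $\rho:X\to Y$ is \'etale along $C$, and $mC=\rho^*B$ for an effective relative divisor $B$. For a residue field $\Bbbk$ of $S$, the map $X_\Bbbk/Q\to Y_\Bbbk$ has degree one and is thus an isomorphism. An invariant section of $\Omega^1_X(mC)$ descends to the generic fibre of $Y$. It then extends to a section of $\Omega^1_Y(B)$, because $\rho$ is \'etale at the generic points of the closed fibres.

It remains to show that the trace $H^0(X,\Omega^1(mC))\to H^0(Y,\Omega^1(B))$ is onto. Both modules commute with base change, since $H^1$ vanishes on the fibres. By Nakayama's lemma and Serre duality, it suffices to show that
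\[
\rho^*:H^1(Y_\Bbbk,\OO(-B))\longrightarrow H^1(X_\Bbbk,\OO(-mC))
\]
is injective. Suppose the pullback of a \v Cech cocycle is the coboundary of a cochain. This cochain is unique, because $H^0(X_\Bbbk,\OO(-mC))=0$. So it is $Q$-invariant and descends to $Y_\Bbbk$. This proves \eqref{4.4}.

Now
\[
P(T)=\frac1{[G:Q]}\sum_{\sigma\in G}(f'|\sigma)\,(T-\wp_\infty|\sigma)^r
\]
is an $S$-integral modular polynomial over $f$. Since $S$ is unramified over $R_{(p)}$, some $c\in S$ has trace $1$ to $K$. Apply this trace to the Fourier coefficients of $cP$. The result is $R_{(p)}$-integral with leading coefficient $f$, and it is modular for $\Gamma$ by the hypothesis on $K$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{thmA}:}
Clearly (1) implies (2), which is equivalent to (3) by Lemma \ref{test}. Assume (3) and fix $w$. The integers $m$ for which $mf$ has an $R$-integral lifting with leading monomial $w$ form an ideal. By Lemma \ref{bounded}, this ideal contains an integer prime to $p$ as soon as $f$ has an $R_{(p)}$-integral lifting. So it suffices to find such a lifting for each prime $p$.

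If $p\ge5$ or $p\mid h$, then $6$ is invertible in $R_{(p)}$, and Proposition \ref{formula} applies to $P=fT^2$. Now let $p\le3$ and $p\nmid h$. If $\Gamma\subset\Gamma_0(p)$, we apply Proposition \ref{frames}(3) to the frame $t^{(p)}$.

Otherwise choose $\gamma\in\Gamma\setminus\Gamma_0(p)$. Since $p\nmid h$, the closure of $\Gamma$ in $SL(2,\widehat\Z)$ contains the stabilizer of the vector $v_1=(1,0)^{\mathsf T}$ in the factor $SL(2,\Z_p)$. It then also contains the stabilizer of $\gamma v_1$. The two vectors form a basis of $\Z_p^2$, so their stabilizers generate $SL(2,\Z_p)$. Hence the level of $\Gamma$ is prime to $p$. Lemma \ref{raise} or Lemma \ref{trace} now provides a polynomial to which Proposition \ref{formula} applies. This proves (1).

Finally, if $e\equiv g\pmod{12}$ with $g$ of weight $2$, then $ef\equiv gf$ for every $f$, so $e$ kills all the cokernels. Conversely, if $e$ kills them, then the constant form $e$ satisfies (1), and hence (3).\qed

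\medskip
\noindent\emph{Remark.} The equivalence of (1)--(3) holds for all $n\in\Z$ if the sections, $f$ and $g$ are allowed poles at the cusps. Besides writing $R((q))$ for $R[[q]]$, two changes are needed. In Lemma \ref{trace} one takes $m$ large enough to contain the poles. For $n<0$, the monomial in (2) and in Lemma \ref{test} is $\psi_{-1}\psi_{-2}\cdots\psi_{n-1}b_{-2}$, which obeys the same transformation law.

\section{The Groups $\Gamma_0(N)$ and $\Gamma_1(N)$}\label{s5}

\noindent{\it Proof of Theorem \ref{thmB}:}
We begin with (2). Let $\ell$ be a prime dividing $N$. The form $\ell E_2(\ell\tau)-E_2(\tau)$ is congruent to $\ell-1$ modulo $24$. So $\mathfrak e$ contains $1$ if $\ell=2$, and it contains $(\ell-1)/2$ if $\ell$ is odd. Let $\Theta\in M_2(\Gamma_0(\ell),\Z)$ be the theta series of a maximal order in the quaternion algebra ramified at $\ell$ and $\infty$. Then $\Theta\equiv1\pmod2$, so $6\Theta\equiv6\pmod{12}$ and $6\in\mathfrak e$. Together these give $2^a3^b\in\mathfrak e$.

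For the converse, take $(p,m)=(2,4)$ if $a=1$, or $(p,m)=(3,3)$ if $b=1$. Then $p\nmid N$, and $\Gamma_0(N)$ has an elliptic point of order $p$. Suppose that $\mathfrak e\not\subset p\Z$. Then some $g\in M_2(\Gamma_0(N),\Z)$ is congruent to $1$ modulo $m$.

Write $\mathsf b_2,\mathsf b_4,\mathsf b_6,\mathsf b_8,\mathsf c_4$ for the usual quantities attached to a Weierstrass equation. Modulo $12$, $\mathsf b_2$ is a modular form of weight $2$ with expansion $1$ \cite{De}. By the $q$-expansion principle, $g\equiv\mathsf b_2\pmod m$ on $X(N)$. The elliptic curve at the elliptic point has a Weierstrass equation with unit discriminant over the integers of a finite extension of $\Q_p$. A form of weight $2$ vanishes at an elliptic point, so $m\mid\mathsf b_2$ for this equation. Now use
\[
\mathsf c_4=\mathsf b_2^2-24\mathsf b_4,\qquad \Delta=-\mathsf b_2^2\mathsf b_8-8\mathsf b_4^3-27\mathsf b_6^2+9\mathsf b_2\mathsf b_4\mathsf b_6 .
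\]
For $p=2$ we get $8\mid\mathsf c_4$, which contradicts $\mathsf c_4^3=1728\Delta$. For $p=3$ we have $\mathsf c_4=0$, so $3\mid\mathsf b_4$ and $3\mid\Delta$, again a contradiction. This proves (2).

For (1) we may assume by (2) that $N$ has a prime factor $\ell\ge5$. By \eqref{2.3}, the form
\[
-12\ell\sum_{j=1}^{\ell-1}\zeta_\ell^{\,j}\,\wp[j/\ell]\in M_2(\Gamma_1(\ell))
\]
has coefficients in $\Z$ and is congruent to $\ell$ modulo $12$. Hence $\mathfrak e=\Z$.

For (3), recall that $M_k(SL(2,\Z),\Z)$ has a basis consisting of one product $E_4^uE_6^v\Delta^j$ for each $0\le j<\dim M_k$. Since $E_4\equiv E_6\equiv1\pmod{12}$, its image in $(\Z/12)[[q]]$ is free on these powers $\Delta^j$. For even $k\ge0$ we have $\dim M_{k+2}\ge\dim M_k$ unless $12\mid k$, in which case $\dim M_{k+2}=\dim M_k-1$. The assertion follows from Theorem \ref{thmA}.\qed

\section{Primes Dividing the Width}\label{s6}

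In this section we construct a frame that is integral at every prime and every cusp.

\begin{prop}\label{stable}
Suppose that the congruence subgroup $\Gamma$ has no elliptic elements. Then there is a $\Gamma$-invariant frame $t$ such that $t|\gamma$ is $(\overline\Z,h_\gamma)$-integral for every $\gamma\in SL(2,\Z)$, where $h_\gamma$ is the width of the cusp $\gamma\infty$.
\end{prop}

Let $X$ be the compact modular curve of $\Gamma$, let $C$ be its set of cusps, and put $Y=X\setminus C$. Then $Y$ is hyperbolic and $\HH\to Y(\C)$ is unramified. Choose a number field $K$ over which $X$, the cusps and the Fourier expansion maps at all cusps are defined. By the stable reduction theorem \cite{DM,Kn}, we may assume that $(X,C)$ extends to a stable pointed curve $(\mathcal X,\mathcal C)$ over $\OO_K$.

\'Etale locally on the base and on $\mathcal X$, the curve is \'etale over one of two charts. The first is the affine line with coordinate $u$, where $\mathcal C$ is the possibly empty locus $u=0$. The second is $uv=c$, with $c$ a nonzero constant. In both cases $u$ is invertible over $Y$, and $du/u$ generates $\mathcal L=\omega_{\mathcal X/\OO_K}(\mathcal C)$.

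The next lemma is of the same kind as the extension theorems of de Jong and Oort \cite{dJO}.

\begin{lemma}\label{extend}
Let $\OO$ be the completion of $\OO_K$ at a prime, with uniformizer $\varpi$, and let $q$ be the Fourier parameter at a cusp. The Fourier expansion at this cusp extends to a morphism $Z=\operatorname{Spec}\OO[[q]]\to\mathcal X$.
\end{lemma}

\pf Since denominators are bounded, the expansion defines a morphism $Z\setminus\{\varpi q=0\}\to Y$. It extends to a morphism to $\mathcal X$ after finitely many blow-ups at closed points \cite[Theorem 26.1]{Li}. Take a shortest such sequence and suppose that it is nonempty. Its last exceptional curve $E\cong\mathbb P^1$ is not contracted, so it maps onto a component of the closed fibre.

The preimage of $\{\varpi q=0\}$ has normal crossings, and its other components meet $E$ in at most two geometric points. Let $z$ be any other point of $E$, and suppose that $z$ maps to a cusp or a node. Choose the chart there so that $u$ does not vanish identically on $E$ near $z$. The pullback of $u$ vanishes at $z$ and is invertible off $E$ near $z$. Its zero set then has codimension two, which is impossible.

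So $\mathbb P^1$ with at most two points removed maps nonconstantly to a component with its nodes and cusps removed. The normalization of that component is then rational with at most two special points. This contradicts stability.\qed

\medskip
\noindent{\it Proof of Proposition \ref{stable}:}
We use the logarithmic principal parts of Kato \cite[(5.8)]{Kato}, which can be described as follows. In a chart, the substitution $u\mapsto u(1+x_u)$, $v\mapsto v(1+x_u)^{-1}$ extends uniquely, by \'etaleness, to a homomorphism $\OO_{\mathcal X}\to\OO_{\mathcal X}[[x_u]]$ that is the identity modulo $x_u$. Over $Y$ it is the Taylor expansion at a point $z$ in the variable $x_u=u(z')/u(z)-1$.

The coordinate $\tilde u$ of any other chart is locally the product of a nonzero constant, a unit and an integral power of $u$. Hence $x_{\tilde u}\in x_u\OO_{\mathcal X}[[x_u]]$, and symmetrically. The modules $x_u\OO_{\mathcal X}[x_u]/(x_u^{m+1})$ therefore glue to vector bundles $\mathcal I_m$. We have $\mathcal I_1=\mathcal L$ and exact sequences
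\[
0\longrightarrow\mathcal L^{m}\longrightarrow\mathcal I_{m+1}\otimes\mathcal L^{-1}\longrightarrow\mathcal I_m\otimes\mathcal L^{-1}\longrightarrow0\qquad(m\ge1).
\]

On a geometric fibre, $H^1(\mathcal L^m)$ is dual to $H^0(\mathcal L^{1-m}(-\mathcal C))$. The latter bundle has degree at most zero on every component and negative degree on at least one. The fibre is connected and reduced, so this bundle has no nonzero sections. Thus $H^1(\mathcal X,\mathcal L^m)=0$ for $m\ge1$, and the section $1$ of $\mathcal I_1\otimes\mathcal L^{-1}$ lifts compatibly to all $\mathcal I_m\otimes\mathcal L^{-1}$. Pulling back to $\HH$ gives a $\Gamma$-invariant frame, which in a chart is
\[
t=\frac{x_u+\sum_{j\ge2}\beta_jx_u^j}{\theta\log u},\qquad\beta_j\in\OO_{\mathcal X}.
\]

Fix a cusp and a prime as in Lemma \ref{extend}. The closed point of $Z$ maps into the section of this cusp, so we may take $u$ to be a local equation of that section. Its pullback to the factorial ring $\OO[[q]]$ is invertible off $\varpi q=0$ and has a simple zero along $q=0$. So $u=\varpi^aq\,\varepsilon(q)$ with $\varepsilon$ a unit. With $x=q(\tau')/q(\tau)-1$, we obtain
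\[
x_u=(1+x)\frac{\varepsilon(q(1+x))}{\varepsilon(q)}-1\in x\,\OO[[q,x]],\qquad h_\gamma\,\theta\log u\in1+q\OO[[q]],\qquad\beta_j\in\OO[[q]].
\]
Hence $(t|\gamma)/h_\gamma\in\OO[[q,x]]$. This series has coefficients in $K$ and the prime was arbitrary, so the proposition follows.\qed

\medskip
\noindent{\it Proof of Theorem \ref{thmC}:}
If $\Gamma$ has no elliptic elements, Propositions \ref{stable} and \ref{frames}(3) show that $\alpha_n$ is surjective.

In general, for $r=2,3$, the group $\Gamma_r=\Gamma\cap\pm\Gamma(r)$ is normal in $\Gamma$ and has no elliptic elements. Its index $d_r$ satisfies $d_2\mid6$ and $d_3\mid12$, and its cusps $\gamma\infty$, $\gamma\in\Gamma$, have width $h$ or $rh$. Let $t$ be the frame of Proposition \ref{stable} for $\Gamma_r$. For $f\in M_{2n}(\Gamma,\overline\Z)$, the section
\[
h^{-n}\sum_{\gamma\in\Gamma_r\backslash\Gamma}L_{t|\gamma}(w,f)\in\Och(\HH,\Gamma)
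\]
is a lifting of $d_rf$. It is $\overline\Z[1/r]$-integral by Proposition \ref{frames}(2) and \eqref{3.1}. By Lemma \ref{bounded}, the forms $3\cdot2^af$ and $4\cdot3^bf$ have $\overline\Z$-integral liftings with leading monomial $w$ for some $a,b$. Hence so does $12f$.

Finally let $\gcd(h,6)=1$. Conditions (2) and (3) of Theorem \ref{thmA} are equivalent over $\overline\Z$ by Lemma \ref{test}. If they hold, then Theorem \ref{thmA} over a sufficiently large number field, together with Lemma \ref{bounded}, gives an integral lifting of $h^af$ with leading monomial $w$ for some $a$. Since $12f$ also has one, so does $f$. The description of the annihilator follows as before.\qed

\begin{thebibliography}{BCFMN}

\bibitem[BCFMN]{BCFMN} D. Barake, O. Chuchman, C. Franc, G. Mason, B. Nasserden, \emph{Vertex operator algebra bundles on modular curves and their associated modular forms}, arXiv:2601.10686.

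\bibitem[D]{D} X. Dai, \emph{Chiral de Rham complex on the upper half plane and modular forms}, arXiv:2011.07696.

\bibitem[DS]{DS} X. Dai, B. Song, \emph{Simple vertex algebras arising from congruence subgroups}, arXiv:2211.10090.

\bibitem[dJO]{dJO} A. J. de Jong, F. Oort, \emph{On extending families of curves}, J. Algebraic Geom. 6 (1997), 545--562.

\bibitem[De]{De} P. Deligne, \emph{Courbes elliptiques: formulaire d'apr\`es J. Tate}, Lecture Notes in Math. 476, Springer, 1975, 53--73.

\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[DR]{DR} P. Deligne, M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[FBZ]{FBZ} E. Frenkel, D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.

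\bibitem[Kato]{Kato} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[Katz]{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[KM]{KM} N. Katz, B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton Univ. Press, 1985.

\bibitem[Kn]{Kn} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.

\bibitem[LS]{LS} A. Linshaw, B. Song, \emph{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds II}, arXiv:2109.08338.

\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem[MS]{MS} F. Malikov, V. Schechtman, \emph{Deformations of vertex algebras, quantum cohomology of toric varieties, and elliptic genus}, Comm. Math. Phys. 234 (2003), 77--100.

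\bibitem[MSV]{MSV} F. Malikov, V. Schechtman, A. Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999), 439--473.

\bibitem[Ma]{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem[Me]{Me} L. Meier, \emph{Additive decompositions for rings of modular forms}, arXiv:1710.03461.

\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem[S]{S} B. Song, \emph{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds}, arXiv:1809.10320.

\bibitem[SX]{SX} B. Song, W. Xie, \emph{The global sections of chiral de Rham complexes on closed complex curves}, arXiv:2501.08743.

\bibitem[Z]{Z} D. Zagier, \emph{Elliptic modular forms and their applications}, in The 1-2-3 of modular forms, Springer, 2008, 1--103.

\end{thebibliography}

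\end{document}
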